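\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{A-\arabic{assump}}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Deviations on intermediate scales for linear spectral statistics\\ of large random matrices without Gaussian tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

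\begin{document}
\maketitle

\begin{abstract}
Let $W$ be an $N\times N$ real Wigner matrix whose entries have a finite fourth moment. We study deviations of size $a$ of its linear spectral statistics, for $1\ll a\ll N$. Our first result is a necessary and sufficient condition, relating $a$ to the tails of the entries, for the spectral measure to satisfy the moderate deviation principle with the Gaussian rate function. The condition reads $a=o(N^{\alpha/2})$ for stretched exponential tails of index $\alpha<2$, and $a=o(\log N)$ for power tails of index greater than four. Under the same condition we obtain Gaussian asymptotics for the Laplace transforms of nonanalytic statistics, for deformed Wigner matrices and for sample covariance matrices with a general population.

Our second result describes what happens when the condition fails. At the threshold, a large deviation principle holds whose rate function is the inf-convolution of the Gaussian one with a homogeneous rate function built from finite weighted graphs. Above the threshold only the latter remains. For stretched exponential tails this covers every order of magnitude between the central limit theorem and the large deviations of Bordenave and Caputo.
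\end{abstract}

\tableofcontents

\section{Introduction}

The linear spectral statistics of a large random matrix with independent entries fluctuate on the scale $1$, and a finite fourth moment is enough for the fluctuations to be Gaussian; see Bai and Silverstein \cite{BS04}, Bai and Yao \cite{BY}, Shcherbina \cite{Sh}, and Najim and Yao \cite{NY}. Deviations on the scale $N$ of the dimension depend much more on the entries. Their probability is of order $e^{-cN^2}$ in the Gaussian case (Ben Arous and Guionnet \cite{BG}), and of order $e^{-cN^{1+\alpha/2}}$ for tails $e^{-t^\alpha}$ with $\alpha<2$ (Bordenave and Caputo \cite{BC}). This article deals with the scales in between. We determine exactly how far the Gaussian behavior extends, and we describe what replaces it.

\subsection*{The model}
Let $\xi$ be a centered random variable with unit variance and finite fourth moment. Let $X$ be the $N\times N$ Hermitian matrix with independent copies of $\xi$ above the diagonal and zeros on it, and set
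\[
W=N^{-1/2}X .
\]
A random diagonal is added in Proposition~\ref{prop:diag}. Given a scale $a=a_N$ with $1\ll a\ll N$, we encode the deviation of the spectral measure by its Stieltjes transform
\begin{equation}\label{eq:hN}
h_N(z)=\frac1a\Bigl(\tr (W-z)^{-1}-Nm(z)\Bigr),\qquad z\in\C^+,
\end{equation}
where $m$ is the Stieltjes transform of the semicircle law.

For Gaussian entries, with a deterministic matrix possibly added, Dembo, Guionnet and Zeitouni \cite{DGZ} proved a moderate deviation principle (MDP) for the spectral measure. The speed is $a^2$ and the rate function is the quadratic form dual to the variance in the central limit theorem (CLT). Their proof uses stochastic calculus and is tied to the Gaussian law. The lack of a version for general Wigner matrices is pointed out by D\"oring and Eichelsbacher \cite{DE13}. These authors treat traces of powers of Bernoulli matrices \cite{DE09}, and eigenvalue counts on logarithmic scales when four moments match the Gaussian ones \cite{DE13}. Concentration inequalities, such as those of Guionnet and Zeitouni \cite{GZ} and Augeri \cite{Au}, give upper bounds on these scales but no rate function.

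\subsection*{A necessary and sufficient condition}
Put $b=N/a$. We prove in Theorem~\ref{th:mdp} that the MDP holds for \eqref{eq:hN} if and only if
\begin{equation}\label{eq:T}
b^2\,\E\Bigl[\exp\Bigl(\theta\,\frac{|\xi|^2\wedge N}{b}\Bigr)\one_{\{|\xi|^2>b\}}\Bigr]\xrightarrow[N\to\infty]{}0\qquad\text{for every }\theta>0 .
\end{equation}
This is a matrix counterpart of the criterion of Ledoux \cite{Le} and of Eichelsbacher and L\"owe \cite{EL} for sums of independent variables. The cutoff at $N$ is specific to matrices: changing one entry is a perturbation of rank two, whose effect is bounded however large the entry is.

Sufficiency comes from an estimate of the Laplace transform (Theorem~\ref{th:laplace}). This estimate also applies to complex entries, to deformed Wigner matrices and to sample covariance matrices. It does not require the variance to converge.

\subsection*{Beyond the threshold}
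When \eqref{eq:T} fails, a deviation can be produced by about $a$ entries of size $\sqrt N$. Theorem~\ref{th:beyond} gives the resulting large deviation principle (LDP) for stretched exponential tails and all $a\ll N$, and for power tails and $a=N^{o(1)}$. At the threshold both mechanisms contribute, as they do for sums of independent variables in Nagaev \cite{Na}. The decomposition into a light matrix and a sparse weighted graph is due to Bordenave and Caputo \cite{BC}. Here its error must be shown to be $o(a)$ instead of $o(N)$.

\subsection*{Martingales and quadratic forms}
We reveal the matrix one column at a time, as in \cite{BS04,BY}. The martingale increments are typically of size $N^{-1/2}$, but they are only bounded by a constant, and they are tilted by a parameter $a$ which may be much larger than $\sqrt N$. Results for martingales with small jumps, such as Dembo's \cite{De}, therefore do not apply. We use instead the fact that each increment is close to a clipped quadratic form in the new column. The main technical step, Proposition~\ref{prop:quad}, computes the Laplace transform of such a form under \eqref{eq:T} alone. Nonanalytic test functions are handled by a harmonic version of the Helffer--Sj\"ostrand formula \cite{HS}, which is used for the CLT in \cite{NY}, and by a density argument of the kind used in \cite{Sh}.

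\section{General background: assumptions and rate functions}

\subsection{Assumptions}
The law of $\xi$ may depend on $N$, unless we say that it is fixed.

\begin{assump}\label{A1}
The real or complex variables $\xi=\xi_N$ satisfy $\E\xi=0$ and $\E|\xi|^2=1$, and the family $(|\xi_N|^4)_N$ is uniformly integrable.
\end{assump}

\begin{assump}\label{A2}
Both $a=a_N$ and $b=N/a$ tend to infinity.
\end{assump}

\begin{assump}\label{A3}
Condition \eqref{eq:T} holds.
\end{assump}

\begin{rem}
Let the law of $\xi$ be fixed. If it is sub-Gaussian, \ref{A3} holds for every $a$. If $-\log\P(|\xi|>t)$ is of order $t^\alpha$ with $0<\alpha<2$, it holds exactly when $a=o(N^{\alpha/2})$. For sufficiency use $(|\xi|^2\wedge N)/b\le aN^{-\alpha/2}|\xi|^\alpha$, and for necessity restrict \eqref{eq:T} to $\{|\xi|^2>N\}$. Similarly, if $\P(|\xi|>t)=t^{-p+o(1)}$ with $p>4$, it holds exactly when $a=o(\log N)$.
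\end{rem}

We consider two models.
\begin{itemize}
\item[(W)] $M=D+W$, where $D$ is any deterministic real diagonal matrix.
\item[(C)] $M=n^{-1}R^{1/2}XX^*R^{1/2}$, where $X$ is now $N\times n$ with independent copies of $\xi$ as entries, $n/N$ stays in a compact subset of $(0,\infty)$, and $R\ge0$ is deterministic with bounded spectral norm.
\end{itemize}
The spectral norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. For a matrix $A$ we write $\Re A=(A+A^*)/2$ and $\Im A=(A-A^*)/2i$. Constants $c,C$ do not depend on $N$.

\subsection{The resolvent}
For a Hermitian matrix $S$ with zero diagonal, set $\langle S\rangle=\sum_{i<j}|S_{ij}|^2\wedge1$. If $\Im U\ge\eta>0$, then
\begin{equation}\label{eq:pert}
\|(U-S)^{-1}-U^{-1}\|_2^2\le C_\eta\langle S\rangle .
\end{equation}
Indeed, the entries of modulus greater than one form a matrix of rank at most $2\langle S\rangle$, and the others form a matrix of squared Hilbert--Schmidt norm at most $2\langle S\rangle$. One applies the resolvent identity to each part.

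For the rest of this section $\xi$ is real with a fixed law, and $G(z)=(W-z)^{-1}$. Recall that $z+m=-1/m$ and $m'=m^2/(1-m^2)$. It is classical that
\begin{equation}\label{eq:classical}
\E\tr G-Nm=O(1),\qquad G_{11}\to m,\qquad (G^2)_{11}\to m',
\end{equation}
the first locally uniformly on $\C^+$ and the others in probability; see \cite{BY}. The diagonal is nondegenerate there, but adding independent $\mathcal N(0,1/N)$ diagonal entries changes $\E\tr G$ by $O(1)$ and $G$ by $o(1)$ in norm.

Let $f_j=\frac2\pi\int_0^\pi f(2\cos t)\cos(jt)\,dt$. By \cite[Theorem 1]{Sh}, for real $f$ in the Sobolev space $H^2(\R)$, the variable $\tr f(W)-\E\tr f(W)$ converges in law to a centered Gaussian variable with variance
\begin{equation}\label{eq:Theta}
\Theta(f)=\frac{\E\xi^4-1}{2}\,f_2^2+\frac12\sum_{j\ge3}jf_j^2 .
\end{equation}

\subsection{The Gaussian rate function}
Let $\mathcal H$ be the space of holomorphic functions on $\C^+$, with locally uniform convergence. The $j$th coefficient of $u\mapsto(u-z)^{-1}$ is
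\[
e_j(z)=-\frac{2(-m(z))^{j+1}}{1-m(z)^2}.
\]
Define
\begin{equation}\label{eq:I}
I(h)=\frac{c_2^2}{\E\xi^4-1}+\sum_{j\ge3}\frac{c_j^2}{j}\qquad\text{if }h=\sum_{j\ge2}c_je_j\text{ with real }c_j,
\end{equation}
and $I(h)=\infty$ for all other $h\in\mathcal H$. If $\E\xi^4=1$, the first term is $0$ when $c_2=0$ and is infinite otherwise.

\subsection{The rate function of the large entries}\label{sec:J}
Let $\mathcal S$ be the set of real symmetric matrices with zero diagonal, of all finite sizes. We view $S\in\mathcal S$ as a weighted graph, with $\mathsf e(S)$ edges and $\mathsf v(S)$ nonisolated vertices, and we put
\[
h_S(z)=-\partial_z\log\det\bigl(1+m(z)S\bigr).
\]
We consider two classes of tails. Each comes with a threshold $\omega=\omega_N$ and a cost.
\begin{itemize}
\item[(SE)] For both signs, $-t^{-\alpha}\log\P(\pm\xi>t)\to c_0\in(0,\infty)$, where $0<\alpha<2$. Then $\omega=N^{\alpha/2}$ and $\cost(S)=c_0\sum_{i<j}|S_{ij}|^\alpha$.
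\item[(PL)] For both signs, $\P(\pm\xi>t)$ is regularly varying with index $-p$, where $p>4$. Then $\omega=\log N$ and $\cost(S)=\frac p2\,\mathsf e(S)-\mathsf v(S)$.
\end{itemize}
In both cases $\langle S\rangle\le C\cost(S)$. Let $J$ be the lower semicontinuous envelope on $\mathcal H$ of
\begin{equation}\label{eq:J}
h\longmapsto\inf\{t\cost(S):\ t\ge0,\ S\in\mathcal S,\ h=th_S\}.
\end{equation}
The function $J$ is positively homogeneous of degree one, whereas $I$ is quadratic.

\section{Statement of the results}

\subsection{The Laplace transform of the linear statistics}
Let $\mathcal F$ be the real vector space spanned by the compactly supported real functions of class $C^{2+\gamma}$, $0<\gamma<1$, and by the real and imaginary parts of $u\mapsto(u-z)^{-1}$, $z\in\C^+$. Write
\[
L_N(f)=\tr f(M)-\E\tr f(M).
\]

\begin{theorem}\label{th:laplace}
Let $M$ be given by \textup{(W)} or \textup{(C)}, and suppose that \ref{A1}--\ref{A3} hold. For every $f\in\mathcal F$ we have $\sup_N\E L_N(f)^4<\infty$, and for every $\theta\in\R$,
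\[
\frac1{a^2}\log\E\, e^{\theta aL_N(f)}-\frac{\theta^2}2\var L_N(f)\xrightarrow[N\to\infty]{}0 .
\]
\end{theorem}

Theorem~\ref{th:laplace} is proved in Section~\ref{sec:laplace}, after the preparation of Section~\ref{sec:quad}.

\begin{rem}
If $\sigma_N^2=\var L_N(f)$ stays away from zero, the G\"artner--Ellis theorem along subsequences gives
\[
\P\bigl(L_N(f)\ge a\sigma_N\bigr)=e^{-(1+o(1))a^2/2}.
\]
In model (C), with a fixed law and $f\in C^3_c(\R)$, \cite[Theorem 2]{NY} provides explicit Gaussian variables whose L\'evy--Prohorov distance to $L_N(f)$ tends to zero. By the fourth moment bound, their variance is $\sigma_N^2+o(1)$.
\end{rem}

\subsection{The moderate deviation principle}

\begin{theorem}\label{th:mdp}
Let $\xi$ be real with a fixed law, and suppose that \ref{A1} and \ref{A2} hold. The following are equivalent.
\begin{itemize}
\item[\textup{(i)}] Condition \eqref{eq:T} holds.
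\item[\textup{(ii)}] The sequence $(h_N)$ satisfies the LDP in $\mathcal H$ with speed $a^2$ and good rate function $I$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:mdp}. A light random diagonal only adds an independent component along $e_1$.

\begin{prop}\label{prop:diag}
In the setting of Theorem~\ref{th:mdp}, suppose that \eqref{eq:T} holds. Let $\Delta=N^{-1/2}\operatorname{diag}(\zeta_i)$, where the $\zeta_i$ are i.i.d.\ with a fixed centered sub-Gaussian law and are independent of $W$. Then the function \eqref{eq:hN} built from $W+\Delta$ is exponentially equivalent, at speed $a^2$, to $h_N+(2a)^{-1}(\tr\Delta)\,e_1$.
\end{prop}

For $a\ll\sqrt N$ this adds the term $2c_1^2/\E\zeta_1^2$ to \eqref{eq:I}. For bounded $\zeta_1$ and $a\gg\sqrt N$ it leaves the rate function unchanged.

\subsection{Large deviations at and above the threshold}

\begin{theorem}\label{th:beyond}
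Let $\xi$ be real with a fixed law, and suppose that \ref{A1} and \ref{A2} hold. Assume either \textup{(SE)}, or \textup{(PL)} together with $\log a=o(\log N)$. Suppose that $a/\omega\to\kappa\in(0,\infty]$. Then $(h_N)$ satisfies the LDP in $\mathcal H$ with speed $a\omega$ and good rate function
\[
h\longmapsto\begin{cases}\displaystyle\inf_{g\in\mathcal H}\{\kappa I(g)+J(h-g)\},&\kappa<\infty,\\[2mm] J(h),&\kappa=\infty.\end{cases}
\]
\end{theorem}

The proof is given in Section~\ref{sec:beyond}. The case $\kappa=0$ is Theorem~\ref{th:mdp}. As in \cite{BC}, the rate function can be computed on symmetric deviations.

\begin{prop}\label{prop:explicit}
Assume \textup{(SE)}, and let $\nu$ be a finite positive measure with compact support in $(0,\infty)$. If $h=-\partial_z\int\log(1-s^2m^2)\,\nu(ds)$, then $J(h)=c_0\int s^\alpha\,\nu(ds)$.
\end{prop}

Propositions~\ref{prop:diag} and \ref{prop:explicit} are proved in the Appendix. We make no claim about $a$ of order $N$, nor about case (PL) when $a$ grows like a power of $N$.

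\section{Exponential moments of quadratic forms}\label{sec:quad}

Assumptions \ref{A1}--\ref{A3} are in force in this section and the next. Let $x\in\C^N$ have independent coordinates, each distributed as $\xi$ or as $\bar\xi$. Set
\[
Q_A=Q_A(x)=\frac1N(x^*Ax-\tr A),\qquad [u]=(-1)\vee(u\wedge1).
\]
All matrices below have spectral norm at most a fixed constant, and all estimates are uniform over such matrices. Note that $a^2/N=N/b^2$.

We call a variable $Y\ge0$ \emph{negligible} if $\log\E e^{\theta aY}=o(a^2/N)$ for every $\theta>0$. A constant which is $o(1/b)$ is negligible. Finite sums of negligible variables are negligible by H\"older's inequality, and averages of uniformly negligible variables are negligible by Jensen's inequality.

We shall use the following \emph{transfer principle}. Suppose that $|U-U'|$ is negligible and that, for some $v=O(1/N)$,
\[
\log\E e^{\theta aU}=\tfrac12\theta^2a^2v+o(a^2/N)\qquad\text{for every }\theta\in\R .
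\]
Then the same holds for $U'$. This follows from H\"older's inequality in both directions, with the exponent on the main term tending to one.

\begin{prop}\label{prop:quad}
Let $A$ be arbitrary, $B$ Hermitian and $\theta\in\R$.
\begin{itemize}
\item[\textup{(i)}] $\log\E e^{\theta a[Q_B]}=\frac12\theta^2a^2\,\E Q_B^2+o(a^2/N)$.
\item[\textup{(ii)}] The variable $1\wedge|Q_A|^2$ is negligible.
\item[\textup{(iii)}] If $\|A\|\le1$, then $\log\E\cosh\bigl(\theta a(1\wedge|Q_A|)\bigr)\le C\theta^2a^2/N+o(a^2/N)$, where $C$ depends only on $\sup_N\E|\xi|^4$.
\item[\textup{(iv)}] $\E|Q_A|^2\le C/N$ and $\E(|Q_A|^2\wedge|Q_A|^4)=o(1/N)$. This part uses only \ref{A1}.
\end{itemize}
\end{prop}

\subsection{Bounded variables}
In this subsection $y\in\C^N$ has independent centered coordinates with $|y_i|\le K$ and $\E|y_i|^4\le C$, where $K\ge1$. Constants do not depend on $K$. For $\Lambda>0$ let
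\[
\Gamma_\Lambda(h)=\sum_i|h_i|^2\one_{\{|h_i|>\Lambda\}} .
\]

\begin{lemma}\label{lem:transport}
Let $P$ be the law of $y$, and let $P'$ have finite relative entropy $H$ with respect to $P$. There is a coupling of $y\sim P$ and $y'\sim P'$ with $\E\|y-y'\|^2\le CK^2\sqrt{NH}$. Moreover,
\begin{equation}\label{eq:Gamma}
\E\,\Gamma_\Lambda(Ay')\le C(N\Lambda^{-2}+K^2H),
\end{equation}
and $\log\E e^{u\Gamma_\Lambda(Ay)}\le CuN\Lambda^{-2}$ for $0\le u\le c/K^2$.
\end{lemma}

\begin{proof}
Marton's inequality for product measures \cite{Ma} (see also \cite[Theorem 1]{Sa}) gives a coupling with
\[
\E\sum_i\P(y_i\ne y_i'\mid y')^2\le CH .
\]
The first claim follows by the Cauchy--Schwarz inequality. We also get $\E\|y'-\E(y\mid y')\|^2\le CK^2H$.

The function $g(y)=\sum_i(|(Ay)_i|-\Lambda/2)_+^2$ is convex, and $\sqrt g$ is $\|A\|$-Lipschitz. Hence
\[
\E g(y')\le2\,\E g\bigl(\E(y\mid y')\bigr)+CK^2H\le2\,\E g(y)+CK^2H .
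\]
Now $\Gamma_\Lambda(Ay')\le4g(y')$, and $\E g(y)\le4\Lambda^{-2}\sum_i\E|(Ay)_i|^4\le CN\Lambda^{-2}$. This proves \eqref{eq:Gamma}. The last claim follows from \eqref{eq:Gamma} and the Gibbs variational formula.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $B$ be Hermitian and $q=y^*By-\E y^*By$. If $\varepsilon=|t|K^2$ is smaller than a suitable constant, then
\[
\Bigl|\log\E e^{tq}-\frac{t^2}2\E q^2\Bigr|\le C\sqrt\varepsilon\,t^2N .
\]
\end{lemma}

\begin{proof}
We may take $t>0$. For $0<s\le t$, let $\E^{s}$ be the expectation under the law tilted by $e^{sq}$. Put $h=(B-\operatorname{diag}B)y$, so that $h_i$ does not depend on $y_i$, and set
\[
u_i=B_{ii}(|y_i|^2-\E|y_i|^2)+2\Re(\bar y_ih_i),\qquad
v_i=B_{ii}(|y_i|^2-\E|y_i|^2)+\Re(\bar y_ih_i).
\]
Then $q=\sum_iv_i$, and $q-u_i$ does not depend on $y_i$. Let $\E_{(i)}$ denote integration over $y_i$ under its original law. We have
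\[
\E^sq=\sum_i\E^s\beta_i,\qquad \beta_i=\frac{\E_{(i)}v_ie^{su_i}}{\E_{(i)}e^{su_i}} .
\]
Both $u_i$ and $v_i$ are centered under $\E_{(i)}$. Let $\pi_i(h_i)=\E_{(i)}u_iv_i$. This is a polynomial of degree two in $(h_i,\bar h_i)$ with bounded coefficients. Differentiating at $s=0$ gives $\E q^2=\sum_i\E\pi_i(h_i)$.

Take $\Lambda=K/\sqrt\varepsilon$, and note that $|u_i|,|v_i|\le CK(K+|h_i|)$. If $|h_i|\le\Lambda$, then $s|u_i|\le C\sqrt\varepsilon$, and a Taylor expansion gives
\[
|\beta_i-s\pi_i(h_i)|\le Cs\sqrt\varepsilon\,(1+|h_i|^2).
\]
If $|h_i|>\Lambda$, the left-hand side is at most $CsK^2|h_i|^2$, because $\partial_s\beta_i$ is a covariance of $u_i$ and $v_i$. Summing over $i$,
\begin{equation}\label{eq:tilt}
\Bigl|\frac{\E^sq}s-\sum_i\E^s\pi_i(h_i)\Bigr|\le C\sqrt\varepsilon\,(N+\E^s\|y\|^2)+CK^2\,\E^s\Gamma_\Lambda(h).
\end{equation}

Let $r=\E^sq/(sN)\ge0$. Since $\log\E e^{sq}\ge0$, the tilted law has relative entropy $H\le s\,\E^sq=s^2Nr$. Put $\delta=\varepsilon\sqrt r$. The coupling of Lemma~\ref{lem:transport} has mean square distance at most $CN\delta$. Therefore
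\begin{gather*}
\E^s\|y\|^2\le CN(1+\delta),\qquad
\Bigl|\sum_i\E^s\pi_i(h_i)-\E q^2\Bigr|\le CN(\sqrt\delta+\delta),\\
K^2\,\E^s\Gamma_\Lambda(h)\le CN(\varepsilon+\varepsilon^2r).
\end{gather*}
With \eqref{eq:tilt} this gives $|r-\E q^2/N|\le C\sqrt\varepsilon(1+r)$. Since $\E q^2\le CN$, the number $r$ is bounded when $\varepsilon$ is small. Hence $|\E^sq-s\E q^2|\le C\sqrt\varepsilon\,sN$, and it remains to integrate over $s\in(0,t]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:quad}}
We begin with an observation. Suppose that $U$ is real and that $\log\E\cosh(\theta aU)=O(a^2/N)$ for every $\theta$. Then, for all $\theta,\gamma>0$,
\begin{equation}\label{eq:tail}
\E\bigl[e^{\theta a|U|};|U|>\gamma\bigr]\le Ce^{-\theta a\gamma}\,\E\bigl[\cosh(2\theta aU)-1\bigr]\le Ce^{-\theta a\gamma}\bigl(e^{Ca^2/N}-1\bigr)=o(a^2/N).
\end{equation}
The last step uses $a\to\infty$ and $a^2/N=o(a)$.

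\medskip\noindent\emph{Proof of} (iv). For independent centered coordinates,
\begin{equation}\label{eq:varid}
\var(x^*Bx)=\sum_iB_{ii}^2\var|x_i|^2+\sum_{i\ne j}\bigl(|B_{ij}|^2\,\E|x_i|^2\E|x_j|^2+B_{ij}^2\,\E\bar x_i^2\,\E x_j^2\bigr).
\end{equation}
Applied to $\Re A$ and $\Im A$, this gives the first bound. For the second, write $x=x'+x''$, where $x_i'$ is $x_i\one_{\{|x_i|\le T\}}$ minus its mean. The centered quadratic form in $x'$ has fourth moment at most $C_TN^2$, by \cite[Lemma B.26]{BS10}. The remaining terms have variance at most $CN\max_i(\E|x_i''|^4)^{1/2}$, and by \ref{A1} the last factor is small for large $T$. Thus $N|Q_A|^2$ is uniformly integrable, and the claim follows.

\medskip\noindent\emph{Proof of} (i). By \ref{A1} and a diagonal argument, we can choose $K\to\infty$ with
\[
K^2/b\to0,\qquad (b/K^2)^2\,\E\bigl[|\xi|^4;|\xi|>K\bigr]\to0 .
\]
Then $p_K=\P(|\xi|>K)=o(b^{-2})$. Let $\hat x_i$ and $\check x_i$ have the law of $x_i$ conditioned on $|x_i|\le K$ and on $|x_i|>K$, respectively. Let $\chi_i$ be Bernoulli variables with mean $p_K$. Taking all these independent, we may write
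\[
x=\hat x+s,\qquad s_i=\chi_i(\check x_i-\hat x_i).
\]
Put $y=\hat x-\E\hat x$ and $q=y^*By-\E y^*By$. The choice of $K$ gives $|\E\hat x_i|=o(1/(bK))$ and $\E|y_i|^2=1+o(1/b)$. Since $\|\hat x\|\le K\sqrt N$, it follows that $|Q_B(\hat x)-q/N|=o(1/b)$ deterministically.

By \eqref{eq:varid}, $\E q^2=N^2\E Q_B^2+o(N)$. Lemma~\ref{lem:bounded} with $t=\theta/b$ now shows that (i) holds with $q/N$ in place of $[Q_B]$. By the transfer principle, it suffices to prove that $|[Q_B]-q/N|$ is negligible.

We have $x^*Bx-\hat x^*B\hat x=2\Re(s^*B\hat x)+s^*Bs$, and $s_i=0$ unless $\chi_i=1$. So, for any $\Lambda>0$,
\begin{equation}\label{eq:split}
\Bigl|[Q_B]-\frac qN\Bigr|\le C\Bigl(1\wedge\frac{\|s\|^2}N\Bigr)+\frac{\Lambda^2}N\sum_i\chi_i+\frac{\Gamma_\Lambda(By)}N+\Bigl(\frac{|q|}N-1\Bigr)_++o(1/b).
\end{equation}
Take $\Lambda^2=Tb$ with $T$ fixed. We go through the terms.

Since $|s_i|\le2\chi_i|\check x_i|$, the first term is at most $CN^{-1}\sum_i\chi_i(|\check x_i|^2\wedge N)$. By \eqref{eq:T},
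\[
\E\exp\bigl(\theta\chi_i(|\check x_i|^2\wedge N)/b\bigr)\le1+e^\theta p_K+o(b^{-2})=1+o(b^{-2}),
\]
so this term is negligible. The second term is negligible because $Np_Ke^{\theta T}=o(N/b^2)$. The fourth is negligible by \eqref{eq:tail}. For the third, since $K^2/b\to0$, Lemma~\ref{lem:transport} gives
\[
\log\E e^{\theta\Gamma_\Lambda(By)/b}\le\frac{C\theta}T\,\frac N{b^2}.
\]
As $T$ is arbitrary, the left-hand side of \eqref{eq:split} is negligible.

\medskip\noindent\emph{Proof of} (ii). We have $1\wedge|Q_A|^2\le[Q_{\Re A}]^2+[Q_{\Im A}]^2$, so it is enough to treat $U^2$ with $U=[Q_B]$. Fix $\theta,\gamma>0$. Since $\log\cosh v\ge(v^2\wedge|v|)/3$, for large $N$ we have
\[
e^{\theta aU^2}\le\cosh(3\theta\gamma aU)+e^{\theta a|U|}\one_{\{|U|>\gamma\}} .
\]
By (i) and \eqref{eq:tail}, $\log\E e^{\theta aU^2}\le C\theta^2\gamma^2a^2/N+o(a^2/N)$. Now let $\gamma\to0$.

\medskip\noindent\emph{Proof of} (iii). Use $1\wedge|Q_A|\le|[Q_{\Re A}]|+|[Q_{\Im A}]|$, the convexity of $\cosh$, and (i). \qed

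\section{Proof of Theorem~\ref{th:laplace} (Laplace transform)}\label{sec:laplace}

\subsection{Representation of the test functions}
For $z\in\C^+$ and $u\in\R$, let $\psi_z(u)=\arg(z-u)\in(0,\pi)$. For a real signed measure $\mu$ on $\C^+$, set
\[
|\mu|_*=\sup_{u\in\R}\int\Bigl(1+\frac1{\Im z}\Bigr)\Bigl(1+\frac1{|u-z|}\Bigr)|\mu|(dz).
\]

\begin{lemma}\label{lem:rep}
Every $f\in\mathcal F$ can be written $f=\int\psi_z\,\mu(dz)$, where $\mu$ has bounded support, $|\mu|_*<\infty$, and $|\mu\one_{\{\Im z<\varepsilon\}}|_*\to0$ as $\varepsilon\to0$. For the real and imaginary parts of $(u-z)^{-1}$, the norm $|\mu|_*$ is locally bounded in $z$.
\end{lemma}

The proof is in the Appendix. From now on $f=\int\psi_z\,\mu(dz)$ with $|\mu|_*<\infty$.

\subsection{The martingale increments}
Let $x_k$ be the $k$th column of $X$. There are $O(N)$ columns in both models. Let $\mathcal G_k$ be the $\sigma$-field generated by $(X_{ij})_{i<j\le k}$ in model (W), and by $x_1,\dots,x_k$ in model (C). Write $\E_k=\E(\cdot\mid\mathcal G_k)$, so that
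\[
L_N(f)=\sum_kZ_k,\qquad Z_k=(\E_k-\E_{k-1})\tr f(M).
\]

In model (W), let $M_k$ be $M$ with row and column $k$ removed. We pad $G_k=(M_k-z)^{-1}$ with a zero row and column, and we replace the unused $k$th coordinate of $x_k$ by an independent copy of $\xi$. In model (C), let $M_k$ be $M$ with $x_k$ replaced by zero, and again $G_k=(M_k-z)^{-1}$. The ratio $\varphi_k(z)=\det(z-M)/\det(z-M_k)$ equals
\[
z-D_{kk}+\frac1Nx_k^*G_kx_k\quad\text{in (W)},\qquad 1+\frac1nx_k^*R^{1/2}G_kR^{1/2}x_k\quad\text{in (C)}.
\]
Its argument lies in $[0,\pi)$. By continuity from $z=i\infty$, this argument equals $\tr\psi_z(M)-\tr\psi_z(M_k)$.

Let $\tilde\varphi_k$ be the average of $\varphi_k$ over $x_k$. Then $\varphi_k/\tilde\varphi_k=1+Q_{A_k}(x_k)$, where
\[
A_k(z)=G_k/\tilde\varphi_k\quad\text{in (W)},\qquad A_k(z)=\frac Nn R^{1/2}G_kR^{1/2}/\tilde\varphi_k\quad\text{in (C)}.
\]
Neither $A_k$, $\tilde\varphi_k$ nor $M_k$ depends on $x_k$. Hence, with $\Arg$ the principal argument,
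\begin{equation}\label{eq:Y}
Z_k=(\E_k-\E_{k-1})Y_k,\qquad Y_k=\int\Arg\bigl(1+Q_{A_k(z)}(x_k)\bigr)\,\mu(dz).
\end{equation}
We shall use the elementary bounds
\begin{equation}\label{eq:arg}
|\Arg(1+q)|\le\pi(1\wedge|q|),\qquad|\Arg(1+q)-\Im q|\le C|q|^2 .
\end{equation}

\subsection{An a priori bound}

\begin{prop}\label{prop:apriori}
Let $\tau>0$ and $\theta\in\R$. Uniformly over $|\mu|_*\le\tau$,
\[
\E L_N(f)^4\le C\tau^4,\qquad \log\E e^{\theta aL_N(f)}\le C\theta^2\tau^2a^2+o(a^2),
\]
where $C$ does not depend on $\tau$ or $\theta$. The first bound uses only \ref{A1}.
\end{prop}

\begin{proof}
In model (W), $-1/\tilde\varphi_k$ is the Stieltjes transform of a probability measure. In model (C), $1-1/\tilde\varphi_k$ is the Stieltjes transform of a positive measure of mass $n^{-1}\tr R$. In both cases $|\tilde\varphi_k|^{-1}\le1+\int|u-z|^{-1}\nu(du)$ for some $\nu$ of bounded mass. So the weight $w(z)=1\vee\|A_k(z)\|$ satisfies $\int w\,d|\mu|\le C\tau$.

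Let $\rho$ be the probability measure proportional to $w|\mu|$. It does not depend on $x_k$, and by \eqref{eq:arg},
\[
|Y_k|\le C\tau\int\bigl(1\wedge|Q_{A_k(z)/w(z)}(x_k)|\bigr)\,\rho(dz).
\]
Thus $|Z_k|\le C\tau$ and $\E_{k-1}Z_k^2\le C\tau^2/N$. The Burkholder--Rosenthal inequality gives the first bound.

By symmetrization and Jensen's inequality, $\E_{k-1}e^{\theta aZ_k}\le\E_{k-1}\cosh(2\theta aY_k)$. We apply Jensen's inequality to $\rho$, and then Proposition~\ref{prop:quad}(iii) to the integral over $x_k$. This yields
\[
\log\E_{k-1}e^{\theta aZ_k}\le C\theta^2\tau^2a^2/N+o(a^2/N),
\]
with a deterministic error. Multiplying over $k$ gives the second bound.
\end{proof}

\subsection{A concentration estimate}
Define a distance by
\[
d(X,X')^2=N^{-2}\sum|X_{ij}-X_{ij}'|^2\wedge N,
\]
the sum running over the independent entries. Locally uniformly in $z$, the resolvents $G,G'$ of the corresponding matrices satisfy
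\begin{equation}\label{eq:lip}
\|G-G'\|_2\le C\sqrt N\,d(X,X').
\end{equation}
In model (W) this is \eqref{eq:pert}. In model (C) the large differences are handled by the same rank bound. For the small ones, write $M=\Sigma\Sigma^*$ and use
\[
G-G'=G(\Sigma'-\Sigma)\Sigma'^*G'+G\Sigma(\Sigma'-\Sigma)^*G',\qquad\|G\Sigma\|+\|\Sigma'^*G'\|\le C .
\]

\begin{lemma}\label{lem:conc}
Let $F=F_N(X)$ be real functions, uniformly bounded and uniformly Lipschitz for $d$. For every $\delta>0$ there is $c>0$ such that $\P(|F-\E F|>\delta)\le e^{-caN}$ for large $N$.
\end{lemma}

\begin{proof}
Let $X^\flat$ have entries $X_{ij}\one_{\{|X_{ij}|\le T\}}$. By \eqref{eq:T},
\[
\E\exp\bigl((|\xi|^2\wedge N)\one_{\{|\xi|>T\}}/b\bigr)\le1+\frac C{T^2b}+o(b^{-2}).
\]
Given $\gamma>0$, Chernoff's bound gives $\P(d(X,X^\flat)>\gamma)\le e^{-cN^2/b}=e^{-caN}$ for a large fixed $T$.

We also use the following inequality \cite[Proposition 2.1.1]{Ta}. In a product of $\ell$ probability spaces, if $\P(\mathcal A)\ge1/2$, then
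\begin{equation}\label{eq:hamming}
\P(\text{the Hamming distance to }\mathcal A\text{ is at least }u)\le2e^{-u^2/\ell}.
\end{equation}
Changing $\gamma^2N^2/(4T^2)$ entries of $X^\flat$ moves it by at most $\gamma$ for $d$. Apply \eqref{eq:hamming} to the sets where $F(X^\flat)$ is at most, and at least, its median. We find that $F(X)$ is within $C\gamma$ of this median outside an event of probability $e^{-caN}$. Since $F$ is bounded, $\E F$ is within $C\gamma+o(1)$ of it too.
\end{proof}

\subsection{Measures supported away from the real axis}
Suppose here that $\mu$ has compact support in $\C^+$. Constants may depend on $\mu$. We have $\|A_k(z)\|\le C$ on the support.

Let $\Pi=\Pi_k$ be the projection onto the coordinates of $x_k$ revealed at step $k$. These are the first $k-1$ coordinates in model (W), and all of them in model (C). Define the $\mathcal G_{k-1}$-measurable quantities
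\[
B_k=\Pi\,\E_{k-1}\Bigl[\int\Im A_k(z)\,\mu(dz)\Bigr]\Pi,\qquad v_k=\E_{k-1}Q_{B_k}^2\le\frac CN,
\]
and let $V=\sum_kv_k$. All quadratic forms are evaluated at $x_k$.

\medskip\noindent\emph{Step 1: one increment.} By \eqref{eq:Y} and \eqref{eq:arg},
\[
|Z_k-Q_{B_k}|\le C\int(\E_k+\E_{k-1})|Q_{A_k}|^2\,d|\mu| .
\]
We have $\E_{k-1}|Q_{A_k}|^2\le C/N$. Integrating over the unrevealed coordinates of $x_k$ gives
\[
\E_k|Q_{A_k}|^2\le\E_k|Q_{\Pi A_k\Pi}|^2+CN^{-2}(N+\|\Pi x_k\|^2).
\]
If $Q_\Pi\le1$, then $\|\Pi x_k\|^2\le2N$, so that $Q_{B_k}$ and $Q_{\Pi A_k\Pi}$ are bounded. If $Q_\Pi>1$, we simply use $|Z_k|\le C$. In all cases,
\begin{equation}\label{eq:incr}
\bigl|Z_k-[Q_{B_k}]\bigr|\le C\Bigl(\frac1N+1\wedge Q_\Pi^2+1\wedge Q_{B_k}^2+\int\E_k\bigl(1\wedge|Q_{\Pi A_k\Pi}|^2\bigr)\,d|\mu|\Bigr).
\end{equation}
Given $\mathcal G_{k-1}$, the last term is an average over matrices that do not depend on $x_k$. By Proposition~\ref{prop:quad}(ii), the right-hand side is negligible conditionally on $\mathcal G_{k-1}$. Part (i) and the transfer principle give
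\[
\log\E_{k-1}e^{\theta aZ_k}=\tfrac12\theta^2a^2v_k+o(a^2/N),
\]
with an error bounded uniformly in $k$ and in the past. Consequently, for every $\theta$,
\begin{equation}\label{eq:expmart}
\log\E\exp\bigl(\theta aL_N(f)-\tfrac12\theta^2a^2V\bigr)=o(a^2).
\end{equation}

\medskip\noindent\emph{Step 2: $V$ is concentrated.} By \eqref{eq:lip} for $G_k$, and since $|\tilde\varphi_k|^{-1}\le C$, the map $X\mapsto A_k(z)$ is $C\sqrt N$-Lipschitz from $d$ to $\|\cdot\|_2$. Averaging over some of the entries preserves this, so the same is true of $B_k$.

By \eqref{eq:varid}, $v_k$ is a nonnegative quadratic form in $B_k$, bounded by $CN^{-2}\|B_k\|_2^2$. Hence $V$ is bounded and Lipschitz for $d$. Since $aN\gg a^2$, Lemma~\ref{lem:conc} gives
\[
\log\E e^{\theta a^2|V-\E V|}=o(a^2)\qquad\text{for every }\theta>0 .
\]
Let $p,p'$ be conjugate exponents and $L=L_N(f)$. H\"older's inequality gives
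\begin{align*}
\E e^{\theta aL}&\le\bigl(\E e^{p\theta aL-p^2\theta^2a^2V/2}\bigr)^{1/p}\bigl(\E e^{pp'\theta^2a^2V/2}\bigr)^{1/p'},\\
\E e^{\theta aL/p-\theta^2a^2V/(2p^2)}&\le\bigl(\E e^{\theta aL}\bigr)^{1/p}\bigl(\E e^{-p'\theta^2a^2V/(2p^2)}\bigr)^{1/p'} .
\end{align*}
Using \eqref{eq:expmart} and letting $p\downarrow1$, we obtain $\log\E e^{\theta aL}=\frac12\theta^2a^2\,\E V+o(a^2)$.

\medskip\noindent\emph{Step 3: the mean of $V$.} By \eqref{eq:incr} and Proposition~\ref{prop:quad}(iv), $\E|Z_k-Q_{B_k}|^2=o(1/N)$ uniformly in $k$. Therefore $\var L=\sum_k\E Z_k^2=\E V+o(1)$. This proves the theorem for such $\mu$.

\subsection{End of the proof}
Let $f\in\mathcal F$. Split its measure $\mu$ at $\Im z=\varepsilon$, and write accordingly $f=f^\varepsilon+r^\varepsilon$, where $r^\varepsilon$ comes from the part near the real axis. The theorem holds for $f^\varepsilon$. Proposition~\ref{prop:apriori} applies to $r^\varepsilon$ with some $\tau_\varepsilon$ that tends to zero with $\varepsilon$.

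In particular $|\var L_N(f)-\var L_N(f^\varepsilon)|\le C\tau_\varepsilon$. Compare the Laplace transforms of $L_N(f)$ and $L_N(f^\varepsilon)$ by H\"older's inequality in both directions. The upper limit of the modulus of the expression in Theorem~\ref{th:laplace} is then at most
\[
C\theta^2\bigl(p-1+\tau_\varepsilon+p'\tau_\varepsilon^2\bigr),\qquad1<p\le2 .
\]
Let $\varepsilon\to0$ and then $p\downarrow1$. \qed

\section{Proof of Theorem~\ref{th:mdp} (criterion for moderate deviations)}\label{sec:mdp}

\subsection{Sufficiency}
Let $\mathcal F_0\subset\mathcal F$ be the span of the real and imaginary parts of the functions $(u-z)^{-1}$. For $f\in\mathcal F_0$ and $g\in\mathcal H$, let $g(f)$ be the corresponding combination of the numbers $\Re g(z)$ and $\Im g(z)$.

\begin{lemma}\label{lem:ldp}
Let $g_N$ be bounded random elements of $\mathcal H$, let $s_N\to\infty$ and let $\kappa\in(0,\infty]$. Suppose that
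\[
s_N^{-1}\log\E e^{s_Ng_N(f)}\to\Theta(f)/(2\kappa)\qquad\text{for all }f\in\mathcal F_0,
\]
and that $\E e^{s_N|g_N(z)|}\le e^{Cs_N}$ locally uniformly in $z$. Then $(g_N)$ satisfies the LDP in $\mathcal H$ with speed $s_N$ and good rate function $\kappa I$. For $\kappa=\infty$ this function vanishes at $0$ and is infinite elsewhere.
\end{lemma}

\begin{proof}
The supremum of $|g_N|$ on a compact set is bounded by a constant times its average on a larger one. Jensen's inequality and Montel's theorem therefore give exponential tightness in $\mathcal H$.

The abstract G\"artner--Ellis theorem \cite[Corollary 4.6.14]{DZ} gives the LDP for the topology of pointwise convergence. Exponential tightness extends it to $\mathcal H$ \cite[Corollary 4.2.6]{DZ}. The rate function is $\sup_f\{h(f)-\Theta(f)/(2\kappa)\}$.

The case $\kappa=\infty$ is now clear. Otherwise write \eqref{eq:Theta} as $\sum_j\sigma_j^2f_j^2$. By the Riesz representation theorem, the supremum is the least value of $\frac\kappa2\sum_j\gamma_j^2$ over all representations $h=\sum_j\gamma_j\sigma_je_j$. This is $\kappa I(h)$.
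\end{proof}

The CLT and the fourth moment bound of Proposition~\ref{prop:apriori} give
\begin{equation}\label{eq:varconv}
\var\tr f(W)\to\Theta(f),\qquad f\in\mathcal F_0 .
\end{equation}
Assume \eqref{eq:T}. By \eqref{eq:classical}, \eqref{eq:varconv}, Theorem~\ref{th:laplace} and Proposition~\ref{prop:apriori}, the lemma applies to $g_N=h_N$ with $s_N=a^2$ and $\kappa=1$. This proves (ii).

\subsection{Necessity}
Suppose that \eqref{eq:T} fails for some $\theta$. We shall plant large entries so as to produce a deviation of size $Ta$ at a cost which is only linear in $T$. The test function is
\[
f(u)=-\frac1{1+u^2}=-\Im\frac1{u-i}.
\]

\medskip\noindent\emph{Step 1: the planted law.} Along a subsequence, which we keep from now on,
\[
b^2\sum_{1\le j\le a}e^{\theta(j+1)}\P(\xi^2\ge jb)\ge c>0 .
\]
So there is $j=j_N\le a$ whose term is at least $c2^{-j}$. Since $b^2\P(\xi^2\ge b)\to0$, we must have $j\to\infty$. For large $N$ it follows that
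\[
p:=\P(\xi^2\ge jb)\ge b^{-2}e^{-(\theta+1)j}.
\]
Let $\check\xi$ be $\xi$ conditioned on $\xi^2\ge jb$. Fix $T>0$, and set
\[
\varrho=\E\Bigl(\frac{\check\xi^2}N\wedge1\Bigr)\ge\frac ja,\qquad q=\frac{Ta}{N^2\varrho}\le\frac T{jb^2}.
\]
For $0\le t\le q$, let $\P^t$ be the law under which each entry is independently replaced, with probability $t$, by a copy of $\check\xi$. The relative entropy of one entry under $\P^q$, with respect to $\P^0$, is at most
\[
(p+q)\log(1+q/p)\le q+q\log(1+q/p)\le(\theta+2)jq
\]
for large $N$. The total relative entropy is thus at most $(\theta+2)Ta^2$.

\medskip\noindent\emph{Step 2: the effect of one entry.} All estimates are uniform in $t\le q$. Under $\P^t$,
\begin{equation}\label{eq:moments}
\E^t(W_{12}^2\wedge1)\le\frac2N,\qquad\E^t(W_{12}^4\wedge1)\le\frac{C+Ta}{N^2}.
\end{equation}
The natural coupling of $\P^t$ and $\P^0$ has $\E d^2\le Cq(N\varrho+1)\to0$. By \eqref{eq:lip} and exchangeability, the two limits in \eqref{eq:classical} remain true under $\P^t$. Exchangeability also gives $\E^t|G_{12}|^2+\E^t|(G^2)_{12}|^2\le C/N$ at $z=i$.

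Let $W^\circ$ be $W$ with the entries $(1,2)$ and $(2,1)$ set to zero. This changes the resolvent by at most $C(|W_{12}|\wedge1)$ in norm. By \eqref{eq:moments}, the preceding statements also hold for the resolvent of $W^\circ$, which we denote by $G$ in this step.

Let $\Phi(w)$ be the increase of $\tr f$ when these two entries of $W^\circ$ are set to $w$. The formula for a perturbation of rank two gives
\[
\Phi(w)=\Im\frac{\phi'(i)}{\phi(i)},\qquad\phi(z)=(1+wG_{12})^2-w^2G_{11}G_{22}.
\]
We have $m(i)=i\beta$ with $\beta=(\sqrt5-1)/2$, and $m'(i)=-\beta^2/(1+\beta^2)$. Let $\delta$ be the largest distance, at $z=i$, between an entry of the upper $2\times2$ block of $G$ or $G^2$ and its limit. Then
\begin{align*}
\phi(i)&=1+\beta^2w^2+O\bigl(\delta(|w|+w^2)\bigr),\\
\phi'(i)&=2w(G^2)_{12}-2w^2m(i)m'(i)+O(\delta w^2).
\end{align*}
Put $\Gamma=2\Im(G^2)_{12}$. Uniformly in $w$, we obtain
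\begin{equation}\label{eq:Phi}
\Phi(w)=\Gamma w\one_{\{|w|\le1\}}+\frac{2\beta^3}{1+\beta^2}\,\frac{w^2}{1+\beta^2w^2}+O\bigl(\delta(w^2\wedge1)\bigr).
\end{equation}
For small $\delta$ this follows by division. For $\delta$ bounded below it holds because $\Phi$ and $\Phi''$ are bounded and $\Phi'(0)=\Gamma$. Recall that $\E^t\Gamma^2\le C/N$ and $\E^t\delta\to0$.

\medskip\noindent\emph{Step 3: mean and variance.} With $\xi$ and $\check\xi$ independent of $W^\circ$,
\[
\frac d{dt}\E^t\tr f(W)=\binom N2\,\E^t\Bigl[\Phi\Bigl(\frac{\check\xi}{\sqrt N}\Bigr)-\Phi\Bigl(\frac\xi{\sqrt N}\Bigr)\Bigr].
\]
By \eqref{eq:Phi}, the last expectation is at least $(c-o(1))\varrho-C\sqrt{\varrho/N}-C/N$. Moreover $N\varrho\ge jb\to\infty$. Integrating over $t$, we find an absolute constant $c_1>0$ such that, for large $N$,
\[
\E^q\tr f(W)-\E^0\tr f(W)\ge2c_1Ta .
\]
By the Efron--Stein inequality, \eqref{eq:moments} and \eqref{eq:Phi}, the variance of $\tr f(W)$ under $\P^q$ is at most
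\[
N^2\,\E^q\Phi(W_{12})^2\le C(1+Ta)=o(a^2).
\]
In view of \eqref{eq:classical}, the event $\mathcal A=\{h_N(f)\ge c_1T\}$ satisfies $\P^q(\mathcal A)\to1$.

\medskip\noindent\emph{Step 4: conclusion.} The entropy inequality gives
\[
\log\P^0(\mathcal A)\ge-\frac{(\theta+2)Ta^2+\log2}{\P^q(\mathcal A)}=-(1+o(1))(\theta+2)Ta^2 .
\]
On the other hand, (ii) implies $\limsup a^{-2}\log\P^0(\mathcal A)\le-c_1^2T^2/(2\Theta(f))$. The two bounds are incompatible for large $T$, so (ii) fails. \qed

\section{Proof of Theorem~\ref{th:beyond} (at and above the threshold)}\label{sec:beyond}

Let
\[
\varepsilon=\max\{1/\log N,\ (a/N)^{1/8}\},\qquad p_N=\P(|\xi|>\varepsilon\sqrt N).
\]
Then $\varepsilon\to0$ and $N^2p_N\to0$. Let $\hat\xi$ be $\xi$ conditioned on $|\xi|\le\varepsilon\sqrt N$, and let $\widehat W$ be the Wigner matrix built from $\hat\xi$.

Independently, let $S\in\mathcal S$ be $N\times N$, with independent entries above the diagonal distributed as $N^{-1/2}\xi\one_{\{|\xi|>\varepsilon\sqrt N\}}$. We realize $W$ by taking $W_{ij}=S_{ij}$ on the edges of $S$, and $W_{ij}=\widehat W_{ij}$ elsewhere. Let $\hat h_N$ be the function \eqref{eq:hN} built from $\widehat W$.

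\begin{prop}\label{prop:three}
The following hold in $\mathcal H$ at speed $a\omega$.
\begin{itemize}
\item[\textup{(i)}] $\hat h_N$ satisfies the LDP with good rate function $\kappa I$.
\item[\textup{(ii)}] $h_S/a$ satisfies the LDP with good rate function $J$.
\item[\textup{(iii)}] $h_N$ and $\hat h_N+h_S/a$ are exponentially equivalent.
\end{itemize}
\end{prop}

Since $\widehat W$ and $S$ are independent, Theorem~\ref{th:beyond} follows by the contraction principle.

\subsection{The light part}
The variable $\xi$ has a finite moment of some order greater than four. Hence $\E\hat\xi=o(N^{-3/2})$ and $\E\hat\xi^2=1+o(1/N)$. Centering and rescaling $\hat\xi$ therefore changes the trace of the resolvent by $o(1)$, deterministically and locally uniformly. Also $\operatorname{rank}(W-\widehat W)\to0$ in $L^2$. So \eqref{eq:varconv} and the first estimate in \eqref{eq:classical} hold for $\widehat W$.

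Put $b'=N/\omega$. We have $\hat\xi^2/b'\le\varepsilon^{2-\alpha}|\hat\xi|^\alpha$ in case (SE), and $\hat\xi^2/b'\le\varepsilon^2\log N$ in case (PL). In both cases, for every $\theta>0$,
\begin{equation}\label{eq:That}
b'^2\,\E\bigl[e^{\theta\hat\xi^2/b'};\hat\xi^2>b'/2\bigr]\to0 .
\end{equation}
Thus the standardized version of $\hat\xi$ satisfies \ref{A1}--\ref{A3} with $\omega$ in place of $a$. By Theorem~\ref{th:laplace},
\[
\log\E e^{a\omega\hat h_N(f)}=\tfrac12\omega^2\Theta(f)+o(\omega^2),\qquad f\in\mathcal F_0 .
\]
Proposition~\ref{prop:apriori} gives the other hypothesis of Lemma~\ref{lem:ldp} with $s_N=a\omega$. This proves (i).

\subsection{Three deterministic bounds}
For $S\in\mathcal S$ and a matrix $U$ with $\Im U\ge\eta>0$, let
\[
g_S(U)=\Im\bigl(\log\det(U-S)-\log\det U\bigr),
\]
the branch being followed along $U-tS$, $0\le t\le1$. Let $U'$ be another such matrix, and let $\zeta$ be a scalar with $\Im\zeta\ge\eta$. Let $S'\in\mathcal S$ satisfy $|S_{ij}'|\le2|S_{ij}|$ for all $i,j$. With constants depending only on $\eta$,
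\begin{align}
|g_S(U)-g_S(U')|&\le C\langle S\rangle^{1/2}\|U-U'\|_2,\label{eq:g1}\\
|g_S(\zeta)-g_{S'}(\zeta)|&\le C\langle S\rangle^{1/2}\|S-S'\|_2,\label{eq:g2}\\
|g_S(\zeta)|+|\nabla_\zeta g_S(\zeta)|&\le C\langle S\rangle .\label{eq:g3}
\end{align}
The gradient in $U$ is given by $(U-S)^{-1}-U^{-1}$, so \eqref{eq:g1} follows from \eqref{eq:pert}. The gradient in $S$ involves only the off-diagonal entries of $(\zeta-S)^{-1}$. These are the off-diagonal entries of $(\zeta-S)^{-1}-\zeta^{-1}$, which gives \eqref{eq:g2}.

For \eqref{eq:g3}, first remove the entries of modulus greater than one. By interlacing, this changes $g_S(\zeta)=\tr\psi_\zeta(S)-\tr\psi_\zeta(0)$ by at most $2\pi\langle S\rangle$. Then apply \eqref{eq:g2} to what remains, with $S'=0$. The bound on the gradient follows because $g_S$ is harmonic in $\zeta$.

Finally, $g_S(z+m)=\Im\log\det(1+mS)$. So $|h_S|\le C\cost(S)$ locally uniformly, and $J$ has compact level sets by Montel's theorem.

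\subsection{The sparse part}
We claim that, for every $t>0$,
\begin{equation}\label{eq:cost}
\P(\cost(S)\ge ta)\le e^{-(t-o(1))a\omega}.
\end{equation}
In case (SE) this follows from Chernoff's bound, since for $0<\delta<1$,
\[
\E\exp\bigl((1-\delta)c_0|\xi|^\alpha\one_{\{|\xi|>\varepsilon\sqrt N\}}\bigr)=1+o(N^{-2}).
\]
In case (PL) we have $p_N=N^{-p/2+o(1)}$. The probability of having more than $Ta$ edges is at most $(N^2p_N)^{Ta}$, which is small enough for a large fixed $T$. There are at most $N^{\mathsf v}(2\mathsf e)^{2\mathsf e}$ graphs with $\mathsf e\le Ta$ edges and $\mathsf v$ nonisolated vertices, and each has probability at most $p_N^{\mathsf e}$. As $\log a=o(\log N)$, summing over $(\mathsf e,\mathsf v)$ gives \eqref{eq:cost}.

Since $J(h_S/a)\le\cost(S)/a$, the large deviation upper bound follows from \eqref{eq:cost}.

For the lower bound, fix $t>0$ and $S_0\in\mathcal S$ without isolated vertices, and let $k=\lfloor ta\rfloor$. Require that the edges of $S$ form exactly $k$ disjoint copies of the graph of $S_0$, each weight being between $1$ and $1+\delta$ times the corresponding weight of $S_0$. For small $\delta$ and large $N$, this forces $h_S/a$ into any given neighborhood of $th_{S_0}$.

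In case (SE), one placement of the copies already has probability $\exp(-(t\cost(S_0)+o(1))a\omega)$. In case (PL), one placement has probability $N^{-k\mathsf e(S_0)(p/2+o(1))}$, and there are at least $\binom N{k\mathsf v(S_0)}=N^{k\mathsf v(S_0)(1-o(1))}$ mutually exclusive placements. This gives the same bound. Since also $\P(S=0)\to1$, the lower bound for open sets follows from the definition \eqref{eq:J}. This proves (ii).

\subsection{The exponential equivalence}
By \eqref{eq:cost}, we may fix $T$ and condition on a value of $S$ with $\langle S\rangle\le Ta$. Constants may depend on $T$, and $z$ ranges over a compact subset of $\C^+$. We call an event \emph{rare} if the logarithm of its probability, divided by $a\omega$, tends to $-\infty$ uniformly in $S$ and $z$. Fix $0<\delta<1$.

The number $r=\mathsf v(S)$ is at most $2Ta\varepsilon^{-2}$. Therefore
\begin{equation}\label{eq:r}
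r\le Ca\log^2N,\qquad r=o(N),\qquad r^2/N=o(a).
\end{equation}
List these $r$ vertices first, and write
\[
\widehat W=\begin{pmatrix}P&Y^*\\ Y&H\end{pmatrix},\qquad m_H=\frac1N\tr(H-z)^{-1}.
\]
The matrix $S'=W-\widehat W$ is supported on the edges of $S$. It satisfies $|S_{ij}'|\le2|S_{ij}|$ and $\|S-S'\|_2\le\|P\|_2$. We regard $S$ and $S'$ as $r\times r$ matrices when convenient. By the Schur complement formula,
\[
F:=\tr\psi_z(W)-\tr\psi_z(\widehat W)=g_{S'}(U),\qquad U=z-P+Y^*(H-z)^{-1}Y .
\]

\medskip\noindent\emph{Step 1: three rare events.} By \eqref{eq:That}, for $\theta>0$ and $K\ge0$,
\[
\log\E\exp\bigl(\theta\omega\hat\xi^2\one_{\{|\hat\xi|>K\}}/N\bigr)\le\frac{C_\theta\,\omega}{N(1+K)^2}+o\Bigl(\frac{\omega^2}{N^2}\Bigr).
\]
Take $K=0$. By Chernoff's bound and \eqref{eq:r}, and since $\theta$ is arbitrary, the event $\{\|P\|_2^2>\delta a\}$ is rare.

Now take $K=\log^2N$, and let $Y^\flat$ be $Y$ with the entries larger than $K/\sqrt N$ in modulus set to zero. The matrix $Y$ has at most $Nr$ entries, so the event $\{\|Y-Y^\flat\|_2^2>\delta a\}$ is rare for the same reason.

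Finally, $m_H$ differs from $N^{-1}\tr(\widehat W-z)^{-1}$ by $O(r/N)$. Lemma~\ref{lem:conc}, at scale $\omega$, bounds the probability of $\{|m_H-m|>\delta\}$ by $e^{-c\omega N}$. This event is rare too.

\medskip\noindent\emph{Step 2: concentration in $Y$.} Condition also on $P$ and $H$, with $\|P\|_2^2\le\delta a$ and $|m_H-m|\le\delta$. This fixes $S'$. The gradient of $F$ with respect to $Y$ is twice a block of
\[
\psi_z'(W)-\psi_z'(\widehat W)=\Im\bigl((W-z)^{-1}-(\widehat W-z)^{-1}\bigr).
\]
By \eqref{eq:pert}, $F$ is $C\sqrt a$-Lipschitz in $Y$ for the norm $\|\cdot\|_2$.

Changing $\delta aN/(4K^2)$ entries of $Y^\flat$ moves it by at most $\sqrt{\delta a}$. We apply \eqref{eq:hamming} with $\ell\le Nr$. The exponent is at least $c\delta^2aN/\log^{10}N$, which is much larger than $a\omega$. Together with Step 1, this shows that, outside a rare event, $F$ lies within $C\sqrt\delta\,a$ of a number that does not depend on $Y$.

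\medskip\noindent\emph{Step 3: identification.} The columns of $Y$ are independent, so by \eqref{eq:r},
\[
\E\|Y^*(H-z)^{-1}Y-m_H\|_2^2\le Cr^2/N=o(a).
\]
With probability tending to one, we thus have $\|U-(z+m_H)\|_2\le2\sqrt{\delta a}$. On that event, \eqref{eq:g1}, \eqref{eq:g2} and \eqref{eq:g3} give in turn
\[
F=g_{S'}(z+m_H)+O(\sqrt\delta\,a)=g_S(z+m_H)+O(\sqrt\delta\,a)=g_S(z+m)+O(\sqrt\delta\,a).
\]
This identifies the number in Step 2. Hence the event $\{|F-g_S(z+m)|>C\sqrt\delta\,a\}$ is rare.

Both $F$ and $g_S(z+m)$ are $CN$-Lipschitz in $z$, and $a\omega\gg\log N$. A union bound over a net of polynomial size therefore makes the estimate simultaneous in $z$. Their difference is the imaginary part of a holomorphic function with derivative $-(ah_N-a\hat h_N-h_S)$. The interior gradient estimate for harmonic functions then proves (iii), since $\delta$ is arbitrary. \qed

\appendix
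\section{Remaining proofs}

\subsection{Proof of Lemma~\ref{lem:rep}}
Write $z=s+i\eta$. The function $z\mapsto\psi_z(u)$ is harmonic, with
\[
\partial_s\psi_z(u)=-\Im(u-z)^{-1},\qquad\partial_\eta\psi_z(u)=-\Re(u-z)^{-1}.
\]
The gradient of a harmonic function is an integral of its values on a small circle. This settles the case of the resolvent functions.

Now let $f$ be compactly supported and of class $C^{2+\gamma}$. Let $\rho$ be a smooth, even, compactly supported probability density. Let $\chi$ be smooth, compactly supported and equal to one near zero. Put
\[
\Psi(s,\eta)=\eta\,\chi(\eta)\,\phi(s,\eta),\qquad\phi(s,\eta)=\int f'(s-\eta t)\rho(t)\,dt .
\]
We have
\begin{gather*}
\partial_\eta\phi=-\int f''(s-\eta t)\,t\rho(t)\,dt,\qquad\eta\,\partial_s^2\phi=\int f''(s-\eta t)\rho'(t)\,dt,\\
\eta\,\partial_\eta^2\phi=\int f''(s-\eta t)(t^2\rho)'(t)\,dt .
\end{gather*}
The three kernels have zero integral, so the three quantities are $O(\eta^\gamma)$. Hence the Laplacian $\nabla^2\Psi$ is $O(\eta^\gamma)$, and it has bounded support.

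Green's formula on $\{\eta>\varepsilon\}$ gives
\[
\int_{\eta>\varepsilon}\psi_z(u)\,\nabla^2\Psi\,ds\,d\eta=\int\bigl(\Psi\,\partial_\eta\psi_z(u)-\psi_z(u)\,\partial_\eta\Psi\bigr)\Big|_{\eta=\varepsilon}ds .
\]
The first term on the right is $O(\varepsilon\log(1/\varepsilon))$. As $\varepsilon\to0$, we have $\psi_z(u)\to\pi\one_{\{s<u\}}$ for $s\neq u$ and $\partial_\eta\Psi\to f'(s)$. The right-hand side thus tends to $-\pi f(u)$. So we may take $\mu=-\pi^{-1}\nabla^2\Psi\,ds\,d\eta$, and for $\varepsilon\le1$,
\[
|\mu\one_{\{\eta<\varepsilon\}}|_*\le C\int_0^\varepsilon\eta^{\gamma-1}\bigl(1+\log(1/\eta)\bigr)\,d\eta .
\]
This is finite and tends to zero with $\varepsilon$. \qed

\subsection{Proof of Proposition~\ref{prop:diag}}
Note that $e_1=-2m'$. By the resolvent identity,
\[
\tr(W+\Delta-z)^{-1}-\tr G+m'\tr\Delta=-\sum_k\bigl((G^2)_{kk}-m'\bigr)\Delta_{kk}+O(\|\Delta\|_2^2).
\]
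For large $N$ we have $\P(\|\Delta\|_2^2>\delta a)\le e^{-c\delta aN}$, so the remainder can be ignored.

Given $W$, the real and imaginary parts of the sum are sub-Gaussian with variance proxy $CF^2$, where $F^2=N^{-1}\sum_k|(G^2)_{kk}-m'|^2$. The function $F$ is bounded and Lipschitz for $d$, and $\E F\to0$ by \eqref{eq:classical}. By Lemma~\ref{lem:conc}, for every $\gamma>0$ the sum exceeds $\delta a$ in modulus with probability at most
\[
e^{-c_\gamma aN}+4e^{-c\delta^2a^2/\gamma^2}.
\]
So the sum divided by $a$ is superexponentially small at each $z$. It is also exponentially tight in $\mathcal H$, as in the proof of Lemma~\ref{lem:ldp}. On compact subsets of $\mathcal H$ the pointwise and locally uniform topologies agree, and the result follows. \qed

\subsection{Proof of Proposition~\ref{prop:explicit}}
A single edge of weight $s$ has $h_S=-\partial_z\log(1-s^2m^2)$ and cost $c_0s^\alpha$. Approximating $\nu$ by multiples of counting measures and taking disjoint edges gives $J(h)\le c_0\int s^\alpha d\nu$.

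Conversely, suppose that $t_nh_{S_n}\to h$, and let $(\lambda_{n,j})_j$ be the eigenvalues of $S_n$. Since $\tr S_n=0$,
\[
t_nh_{S_n}=mm'\int\frac{\nu_n(ds)}{1+ms},\qquad\nu_n=t_n\sum_j\lambda_{n,j}^2\,\delta_{\lambda_{n,j}} .
\]
The function $h$ has the same form, with the measure $s^2(\nu+\check\nu)$, where $\check\nu$ is the reflection of $\nu$. So the Stieltjes transforms of $\nu_n$ converge on an open subset of $\C^+$, and $\nu_n\to s^2(\nu+\check\nu)$ vaguely. It follows that $\liminf t_n\sum_j|\lambda_{n,j}|^\alpha\ge2\int s^\alpha d\nu$. By concavity,
\[
\tr|S|^\alpha\le\sum_i\bigl((S^2)_{ii}\bigr)^{\alpha/2}\le2\sum_{i<j}|S_{ij}|^\alpha .
\]
Therefore $\liminf t_n\cost(S_n)\ge c_0\int s^\alpha d\nu$. \qed

\end{document}
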